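\documentclass[12pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qpb}{\overline{\mathbb Q}_p}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Hecke coinvariants and $p$-adic $L$-functions in families\footnote{2020
Mathematics Subject Classification. 11F67, 11F85, 11F33.}}
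\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
On donne une preuve courte du th\'eor\`eme de Wang sur la variation des fonctions
$L$ $p$-adiques le long de la courbe de Hecke cuspidale normalis\'ee. Tout repose
sur un module de co\"invariants, dont on montre qu'il est de type fini et qu'il
n'est pas de torsion.
\end{abstract}
\renewcommand{\abstractname}{Abstract}
\begin{abstract}
We give a short proof of Wang's theorem on the variation of $p$-adic $L$-functions
along the normalised cuspidal eigencurve. We impose the Hecke relations on the
module of paths between cusps with coefficients in a Tate algebra. The quotient is
finitely generated and is not torsion, and a linear form on it is the required
family. The proof uses no Euler system, slope decomposition or comparison of
eigencurves.
\end{abstract}

\tableofcontents

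\section{Introduction}
\subsection{Introduction}

The work of Hida, of Coleman, and of Coleman and Mazur \cite{CM} turns the Hecke
eigenvalues of cusp forms of finite slope and tame level $N$ into analytic
functions on a rigid curve, the cuspidal eigencurve $\fC^0$. Let $\tilde\fC^0$ be
its normalisation. Wang \cite[Th\'eor\`eme 1.1]{W} deduced from a deformation of
Kato's Euler system that the $p$-adic $L$-functions of these forms also vary
analytically on $\tilde\fC^0$. Our purpose is to prove this by elementary means.

Let $f=\sum a_nq^n$ be a classical point of weight $k\ge2$, with $U_p$-eigenvalue
$\alpha$ and character $\psi$ at $p$. Let $\xi$ and $\eta$ be primitive Dirichlet
characters, the first of conductor prime to $p$ and the second of conductor $p^n$.
For $0\le j\le k-2$ put
\begin{gather*}
\cL(f,\xi,\eta,j)=E\cdot\frac{j!\,L(f,(\xi\eta)^{-1},j+1)}{(-2\pi i)^{j+1}},\\
E=\begin{cases}
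\eta(-1)G(\eta)\,(\xi(p)p^j/\alpha)^n&\text{if }n\ge1,\\
1-\xi(p)p^j/\alpha&\text{if }n=0.
\end{cases}
\end{gather*}
We identify $\C$ with $\Qpb$. If $v_p(\alpha)<k-1$, there is a unique distribution
$\mu_f$ of order $v_p(\alpha)$ on $\Z_p^*$ such that
\begin{equation}\label{interp}
\int_{\Z_p^*}\eta(z)z^j\,\mu_f=\cL(f,1,\eta,j)
\end{equation}
for all $\eta$ and $j$ (Amice--V\'elu, Vi\v sik; see \cite{MTT}). Let $Z$ be the
set of non-critical classical points. It consists of these points and of the
non-critical points of slope $k-1$, for which $\mu_f$ is defined by Pollack and
Stevens (see Definition \ref{noncrit} and \S\ref{onevar}).

The usual $p$-adic $L$-function is obtained by dividing the even and odd parts
$\mu_f^\pm$ of $\mu_f$ by two periods. Wang fixes these with an odd character
$\chi$ such that $\chi$ and $\chi^2$ have conductor $N$. Let
$\xi_\pm\in\{\chi,\chi^2\}$ be determined by $\xi_\pm(-1)=\mp(-1)^k\psi(-1)$, and
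put
\begin{equation}\label{muchi}
\mu_{f,\chi}=\omega_f\bigl(\cL(f,\xi_+,\psi,k-2)\,\mu_f^+
+\cL(f,\xi_-,\psi,k-2)\,\mu_f^-\bigr).
\end{equation}
The constant $\omega_f\ne0$ is an algebraic multiple of $\langle f,f\rangle^{-1}$.
It makes the interpolated values algebraic and plays no other role.

\begin{theo}\label{main}
Every classical point $x$ of $\tilde\fC^0$ has an affinoid neighbourhood $X$ with
the following properties.

$(1)$ There are $\cO(X)$-valued distributions $\mu_X^\pm$ on $\Z_p^*$ such that,
for every $f\in X\cap Z$,
\[\Ev_f(\mu_X^\pm)=c^\pm(f)\,\mu_f^\pm\quad\text{with }c^\pm(f)\in\Qpb^*.\]

$(2)$ There is an $\cO(X)$-valued distribution $\mu_{X,\chi}$ on $\Z_p^*$ such
that, for every $f\in X\cap Z$,
\[\Ev_f(\mu_{X,\chi})=C(f)\,\mu_{f,\chi}\quad\text{with }C(f)\in\Qpb^*.\]
\end{theo}

\begin{remark}
(1) Part (2) is Wang's theorem, with one correction of normalisation. The periods
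in \eqref{muchi} include the Euler factor $E$, which is not displayed in
\cite[\S5.2.2]{W}. This does not affect part (1), which is valid for any choice of
non-zero periods. But when $\chi(p)\neq1$, the statement with a single constant
for both parities is false without $E$, as we prove in \S\ref{periods}. We allow
$p=2$, forms that are old at primes dividing $N$, any level at $p$, and a repeated
root of the Hecke polynomial at $p$.

(2) Results of this kind have been obtained in four ways.

$\bullet$ Panchishkin \cite{Pa} applies the Rankin--Selberg method to a Coleman
family. The use of an auxiliary twist to fix the periods in a family is already
found there.

$\bullet$ Emerton \cite{Em} uses the Jacquet module of completed cohomology.

$\bullet$ Wang \cite{W} and Hansen \cite{Ha} interpolate Kato's classes and apply
the theory of $(\varphi,\Gamma)$-modules in families.

$\bullet$ Stevens (unpublished) and Bella\"iche (\cite[Theorem 3]{Be},
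\cite{Be2}) use overconvergent modular symbols. This is the simplest earlier proof
that we know, and the closest to ours. One takes a slope decomposition of the
symbols over weight space and studies its specialisations. One then builds a
second eigencurve from it, and compares that curve with $\fC^0$ by a theorem of
Chenevier. Finally one shows that the symbols are free over the Hecke algebra,
using the \'etaleness or smoothness of the curve. At a repeated root, Betina and
Williams \cite{BW} use a Gorenstein property for this last step.

(3) We keep modular symbols but need none of these steps. We work directly over
$A=\cO(X)$, where the eigenvalues are already available, and we form a quotient
$H$ whose linear forms are the eigensymbols.

$\bullet$ The relation $U_p=\alpha$ makes $H$ finitely generated, by a geometric
series.

$\bullet$ Infinitely many classical points give non-zero fibres of $H$, so $H$ is
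not torsion.

\noindent Hence $H$ has a linear form that does not vanish at $x$, and this is the
family. Apart from the facts (C1) and (C2) below, we quote only Manin's finiteness
lemma, the Eichler--Shimura isomorphism, the theory of newforms, and the
uniqueness in \eqref{interp}.

(4) Several ingredients are borrowed. Proposition \ref{lift} is a case of
Stevens's control theorem \cite{PS1}, and our proof is a variant of
M.~Greenberg's \cite{Gr}. The computation in \S\ref{onevar} is that of
\cite{MTT}. Writing a compact operator as one of finite rank plus a small one is a
classical device. In the ordinary case, $L$-functions with values in a module of
homology classes go back to Mazur and Kitagawa \cite{Ki}; see also
\cite[\S4]{EPW}. Non-zero functionals are used to exclude torsion, in a different
way, in \cite{BDW}. What we add is the argument of \S\ref{family}.
\end{remark}

Section 2 sets up modular symbols and treats a single form. The family is
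constructed in \S3, and Theorem \ref{main} is deduced in \S4.

\subsection{Notation}

We fix a prime $p\nmid N$ and an isomorphism $\C\cong\Qpb\subset\C_p$ extending
the chosen embedding of $\overline\Q$. We write $G(\theta)$ for the Gauss sum of a
primitive character $\theta$, and $L(f,\theta,s)=\sum\theta(n)a_nn^{-s}$. Rigid
spaces are taken over a finite extension $K$ of $\Q_p$. Whenever $\chi$ is
involved, $K$ contains the values and Gauss sums of $\chi$ and $\chi^2$. Points
are $\Qpb$-valued.

\subsubsection*{The eigencurve}
Let $\cH$ be the algebra generated by $U_p$, the $T_\ell$ for primes
$\ell\nmid Np$, and the $\langle d\rangle$ for $d\in(\Z/N\Z)^*$. We use two
standard facts.
\begin{itemize}
\item[(C1)] The normal curve $\tilde\fC^0$ carries a homomorphism
$\lambda:\cH\to\cO(\tilde\fC^0)$ with $\alpha=\lambda(U_p)$ invertible, and a
continuous character $\kappa:\Z_p^*\to\cO(\tilde\fC^0)^*$. The corresponding map
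to weight space has discrete fibres \cite{CM,Bu}.
\item[(C2)] Suppose that a point has weight $t\mapsto t^{k-2}\psi(t)$, with
$k\ge2$ and $\psi$ of finite order, and slope $v_p(\alpha)<k-1$. Then it is
\emph{classical}: its eigenvalues are those of a cusp form of weight $k$, tame
level $N$ and character $\psi$ at $p$ \cite{Co}.
\end{itemize}

\subsubsection*{Modular forms}
A classical point determines a newform $f_0$. We identify the point with the
normalised form $f$ in the span of the $f_0(p^i\tau)$ that satisfies
$U_pf=\alpha f$. There is only one, since $a_{p^in}(f)=\alpha^ia_n(f_0)$ for
$p\nmid n$. The prime-to-$p$ part of the level of $f_0$ is a divisor $M_f$ of $N$.
If $r\ge1$ and $\psi$ is trivial on $1+p^r\Z_p$, then $f$ has level $M_fp^r$
\cite[\S4.6]{Mi}.

\section{Modular symbols}

\subsection{A neighbourhood of $x$ and its weight character}\label{nbhd}

Let $x$ be a classical point of weight $t^{k_0-2}\psi_0(t)$, and let $r\ge1$ be
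minimal with $\psi_0$ trivial on $1+p^r\Z_p$. Let $X$ be a connected affinoid
neighbourhood of $x$. Then $A=\cO(X)$ is a Dedekind domain, and we give it the
supremum norm. If $X$ is small enough, $A$ contains the residue field of $x$,
because the local ring at $x$ is henselian, and
\[\kappa(t)=t^{k_0-2}\psi_0(t)\exp(w\log t)\quad\text{with }
w\in A,\ w(x)=0,\ \|w\|\le|p|.\]
In particular every classical point of $X$ has $\psi=\psi_0$ on $1+p\Z_p$.

By (C1) the function $w$ is not constant, so it takes all sufficiently small
values. For large $n$ choose $f_n\in X$ with $w(f_n)=(p-1)p^n$. Its weight is
$t^{k_n-2}\psi_0(t)$, where $k_n=k_0+(p-1)p^n$. The slope is bounded on $X$. So by
(C2), for large $n$, \emph{the point $f_n$ is classical of slope $<k_n-1$}.

\subsection{Eigensymbols}

Let $R$ be either $A$, or $\C_p$ regarded as an $A$-algebra through a point
$f\in X$. In the second case we speak of objects \emph{at $f$}. Give the Tate
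algebra $R\langle z\rangle$ the Gauss norm. Let $\Sigma$ be the monoid of matrices
$\gamma=\sm abcd\in\mathrm M_2(\Z_{(p)})$ with $\det\gamma\ne0$, $p\nmid a$ and
$p^r\mid c$. It acts on the left on $R\langle z\rangle$ by
\[(\gamma g)(z)=\kappa(a-cz)\,g\Bigl(\frac{dz-b}{a-cz}\Bigr).\]
The formula for $\kappa$ shows that these operators are well defined and have norm
$\le1$. For $\beta_b=\sm1b0p$ we have $(\beta_bg)(z)=g(pz-b)$, so that
\begin{equation}\label{small}
\text{the coefficient of $z^n$ in $\beta_bg$ has norm at most }|p|^n\|g\|.
\end{equation}

Let $\Delta$ be the group of divisors of degree $0$ on $\mathbb P^1(\Q)$. It has
the basis $D_\rho=(\infty)-(\rho)$, $\rho\in\Q$. For $M\mid N$ put
$\Gamma_M=\Gamma_1(M)\cap\Gamma_0(p^r)$. Manin's lemma \cite{Ma} says that
$\Delta=\Z[\mathrm{SL}_2(\Z)]D_0$, so $\Delta$ is a finitely generated
$\Z[\Gamma_M]$-module.

The monoid $\Sigma$ acts diagonally on $\Delta\otimes_\Z R\langle z\rangle$, and on
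linear forms by $(\Phi|\gamma)(v)=\Phi(\gamma v)$. An $R$-linear form $\Phi$ is
\emph{bounded} if $\|\Phi(D\otimes g)\|\le C\|g\|$ for all $D$ and $g$. Its norm is
the least such $C$. A \emph{symbol of level $M$} is a bounded form fixed by
$\Gamma_M$. A symbol over $A$ specialises to a symbol $\Ev_f\Phi$ at $f$, defined by
$(\Ev_f\Phi)(D\otimes z^n)=\Phi(D\otimes z^n)(f)$. Specialisation commutes with the
action of $\Sigma$.

Choose $\sigma_d\in\Gamma_0(N)\cap\Gamma_1(p^r)$ with lower right entry
$\equiv d\bmod N$. The usual commuting operators on symbols of any level $M\mid N$
are given by the following elements of $\Z[\Sigma]$:
\[U_p=\sum_{b=0}^{p-1}\beta_b,\quad
T_\ell=\sum_{b=0}^{\ell-1}\sm1b0\ell+\sigma_\ell\sm\ell001,\quad
\langle d\rangle=\sigma_d,\quad \iota=\sm100{-1}.\]
We also need traces, in order to discard oldforms. For a prime $\ell\mid M$ and
$e\in\{1,\ell\}$, the group
$\Gamma'=\sm e001^{-1}\Gamma_{M/\ell}\sm e001\subset\Sigma$ contains $\Gamma_M$.
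Write $\Gamma'=\bigsqcup_i\Gamma_M\gamma_i$ and put
$\Tr_{\ell,e}=\sum_i\gamma_i$. This operator commutes with $U_p$ on symbols.
Indeed, the $\gamma_i\beta_b$ represent
$\Gamma_M\backslash\Gamma'\beta_0\Gamma'$. So do the $\beta_b\gamma_i$, which lie
in distinct cosets because
$\beta_b^{-1}\Gamma_M\beta_{b'}\cap\Gamma'\subset\Gamma_M$.

\begin{defn}
Let $\Theta_M^\pm\subset A[\Sigma]$ consist of the elements
\[\gamma-1\ \ (\gamma\in\Gamma_M),\qquad
T-\lambda(T)\ \ (T=U_p,\,T_\ell,\,\langle d\rangle),\qquad
\iota\mp1,\qquad\Tr_{\ell,e}.\]
An \emph{eigensymbol of type $(M,\pm)$} is a bounded form killed by $\Theta_M^\pm$.
\end{defn}

\subsection{The symbol of a refined form}

Let $f\in X$ be classical of weight $t^{k-2}\psi(t)$. At $f$, the space $\cP$ of
polynomials of degree $\le k-2$ over $\Qpb=\C$ is stable under $\Sigma$. We define
\emph{classical} symbols and eigensymbols as above, using $\C$-linear forms on
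$\Delta\otimes\cP$. A $\Gamma_M$-invariant form on this space is automatically
bounded, by Manin's lemma.

For $\gamma\in\Sigma$ of positive determinant put
$F*\gamma=\psi(a)(\det\gamma)^{k-1}(c\tau+d)^{-k}F(\gamma\tau)$. Let $S_M$ be the
space of cusp forms of weight $k$ fixed by $\Gamma_M$ under this action. For
$F\in S_M$ put
\[\phi_F(D_\rho\otimes P)=\int_\rho^{i\infty}F(\tau)P(\tau)\,d\tau,\qquad
\phi_F^\pm=\tfrac12(\phi_F\pm\phi_F|\iota).\]
A change of variable gives $\phi_F|\gamma=\phi_{F*\gamma}$. Since $\iota$ commutes
with $\cH$ and with the traces, so does $F\mapsto\phi_F^\pm$. The Eichler--Shimura
theorem (\cite[Ch.~8]{Sh}, \cite[\S4]{AS}, \cite[Ch.~5]{Be2}) says that this map
embeds $S_M$ in the classical symbols of level $M$ and sign $\pm$, and that every
system of $T_\ell$-eigenvalues in the cokernel is Eisenstein.

\begin{lemma}\label{multone}
The space of classical eigensymbols of type $(M,\pm)$ at $f$ is the line
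$\C\phi_f^\pm$ if $M=M_f$, and is zero otherwise.
\end{lemma}
\begin{proof}
The eigenvalues of $f$ are not Eisenstein. So we are looking for the $F\in S_M$
that have these eigenvalues and are killed by the traces. Now $\Tr_{\ell,e}$ is a
multiple of the Petersson projection onto $\{F'(e\tau):F'\in S_{M/\ell}\}$. By the
theory of newforms \cite[\S4.6]{Mi}, the common kernel of the traces is therefore
spanned by those $F_0(p^i\tau)\in S_M$ for which $F_0$ is a newform of tame level
exactly $M$. By strong multiplicity one only $F_0=f_0$ can contribute to $F$, and
the equation $U_pF=\alpha F$ then gives $F\in\C f$.
\end{proof}

\begin{prop}\label{lift}
Suppose that $f$ has slope $<k-1$.

$(1)$ A symbol $\Phi$ at $f$ with $\Phi|U_p=\alpha\Phi$ is determined by its
restriction to $\Delta\otimes\cP$.

$(2)$ The form $\phi_f^\pm$ extends to an eigensymbol $\Phi_f^\pm$ of type
$(M_f,\pm)$.
\end{prop}
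\begin{proof}
Let $V$ be the Banach space of all bounded forms on
$\Delta\otimes\C_p\langle z\rangle$ that vanish on $\Delta\otimes\cP$. It is stable
under $\Sigma$. By \eqref{small}, each $\alpha^{-1}\beta_b$ has norm at most
$\delta=|p^{k-1}/\alpha|<1$ on $V$. Hence $1-\alpha^{-1}U_p$ is bijective on $V$,
which proves (1).

Extend $\phi_f^\pm$ by zero on the $D\otimes z^n$ with $n\ge k-1$. The operator
$1-\alpha^{-1}U_p$ sends this extension into $V$. Subtracting a suitable element of
$V$, we get a bounded extension $\Phi$ with $\Phi|U_p=\alpha\Phi$.

For $\gamma\in\Gamma_{M_f}$ we have $\Phi|(\gamma-1)\in V$. Write
$\beta_b\gamma=\gamma_b\beta_{b'}$, where $\gamma_b\in\Gamma_{M_f}$ and
$b\mapsto b'$ is a permutation. Then
\[\Phi|(\gamma-1)=\sum_b\Phi|(\gamma_b-1)|\alpha^{-1}\beta_{b'}.\]
So the finite number $c=\sup_\gamma\|\Phi|(\gamma-1)\|$ satisfies $c\le\delta c$.
Thus $c=0$ and $\Phi$ is a symbol. Every other $\theta\in\Theta_{M_f}^\pm$ commutes
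with $U_p$ on symbols and kills $\phi_f^\pm$, so $\Phi|\theta=0$ by (1).
\end{proof}

\begin{defn}\label{noncrit}
A classical point $f$ is \emph{non-critical} if $\phi_f$ extends to exactly one
symbol $\Phi_f$ of level $N$ on which $\cH$ acts by the eigenvalues of $f$. We then
put $\Phi_f^\pm=\frac12(\Phi_f\pm\Phi_f|\iota)$.
\end{defn}

By Proposition \ref{lift} this holds in slope $<k-1$, the only case in which
$\mu_{f,\chi}$ is constructed in \cite[\S5]{W}. In slope $k-1$ it is the property
through which $\mu_f$ is defined for forms that are not $\theta$-critical
(\cite{PS2}, \cite[Theorem 1]{Be}).

\section{Construction of the family of symbols on the cuspidal eigencurve}
\label{family}

\subsection{The module of coinvariants}

Consider the following algebraic quotient of $A$-modules:
\[H_M^\pm=\bigl(\Delta\otimes A\langle z\rangle\bigr)\Big/
\sum_{\theta\in\Theta_M^\pm}\theta\bigl(\Delta\otimes A\langle z\rangle\bigr).\]

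\begin{prop}\label{finite}
The $A$-module $H=H_M^\pm$ is finitely generated. Every $A$-linear map
$\Phi:H\to A$ is bounded, and so is an eigensymbol of type $(M,\pm)$.
\end{prop}
\begin{proof}
Let $D^{(1)},\dots,D^{(J)}$ generate $\Delta$ over $\Z[\Gamma_M]$. Let $B$ be the
Banach module $A\langle z\rangle^J$, and define $\pi:B\to H$ by
$\pi((g_i))=\sum_i[D^{(i)}\otimes g_i]$. For each $D\in\Delta$ fix an expression
$D=\sum_{i,\gamma}n_{i,\gamma}\gamma D^{(i)}$, and put
$s_D(g)=(\sum_\gamma n_{i,\gamma}\gamma^{-1}g)_i$. Then
$s_D:A\langle z\rangle\to B$ is $A$-linear of norm $\le1$, and
$\pi s_D(g)=[D\otimes g]$. In particular $\pi$ is onto.

Define an endomorphism of $B$ by
\[u((g_i))=\alpha^{-1}\sum_{i,b}s_{\beta_bD^{(i)}}(\beta_bg_i).\]
The relation $U_p=\alpha$ gives $\pi u=\pi$. Choose $n$ with
$|p|^n\|\alpha^{-1}\|<1$, and split each $\beta_bg_i$ into its terms of degree $<n$
and its terms of degree $\ge n$. This gives $u=u'+u''$. Here
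$u'(v)=\sum_\nu c_\nu(v)v_\nu$ for finitely many $v_\nu\in B$ and bounded linear
forms $c_\nu:B\to A$, and $\|u''\|<1$ by \eqref{small}. From $\pi(1-u'')=\pi u'$ we
get
\[\pi(v)=\sum_\nu c_\nu\bigl((1-u'')^{-1}v\bigr)\,\pi(v_\nu)\qquad(v\in B).\]
So the $\pi(v_\nu)$ generate $H$. The same formula shows that $\Phi\pi$ is bounded
on $B$, and $\Phi(D\otimes g)=\Phi\pi s_D(g)$.
\end{proof}

\subsection{The family and its specialisations}

\begin{theo}\label{symbols}
There are a divisor $M$ of $N$, eigensymbols $\Phi^\pm$ of type $(M,\pm)$ over $A$,
and an affinoid neighbourhood $X'\subset X$ of $x$, such that for every
$f\in X'\cap Z$,
\[\Ev_f\Phi^\pm=c^\pm(f)\,\Phi_f^\pm\quad\text{with }c^\pm(f)\in\Qpb^*.\]
\end{theo}
\begin{proof}
Choose $M$ such that $M_{f_n}=M$ for infinitely many of the points $f_n$ of
\S\ref{nbhd}. For each of these, Proposition \ref{lift} gives a non-zero $A$-linear
map $H_M^\pm\to\C_p$, where $A$ acts on $\C_p$ through $f_n$. An element of $A$
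that kills $H_M^\pm$ therefore has infinitely many zeros, and so is zero. As
$H_M^\pm$ is finitely generated, it is not torsion.

The localisation of $A$ at $x$ is a discrete valuation ring, so the localisation of
$H_M^\pm$ has a free quotient of rank one. Clearing denominators, we obtain a
linear map $\Phi^\pm:H_M^\pm\to A$ and an element $h^\pm$ with
$\Phi^\pm(h^\pm)(x)\ne0$. By Proposition \ref{finite}, $\Phi^\pm$ is an
eigensymbol. Let $X'$ be a connected affinoid neighbourhood of $x$ on which
$\Phi^+(h^+)\Phi^-(h^-)$ does not vanish.

Let $f\in X'\cap Z$. By Lemma \ref{multone}, the restriction of $\Ev_f\Phi^\pm$ to
$\Delta\otimes\cP$ is $c^\pm(f)\phi_f^\pm$ for some $c^\pm(f)\in\Qpb$. The
uniqueness in Definition \ref{noncrit} gives $\Ev_f\Phi^\pm=c^\pm(f)\Phi_f^\pm$.
The left side is non-zero, so $c^\pm(f)\ne0$.
\end{proof}

From now on we replace $X$ by $X'$.

\section{The $p$-adic $L$-function in two variables}

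\subsection{The distribution of a symbol}\label{onevar}

Let $\Phi$ be a symbol over $R$ with $\Phi|U_p=\alpha\Phi$. Let
$\xi\in\{1,\chi,\chi^2\}$ have conductor $m$. For a locally analytic function
$g:\Z_p\to R$, take $n$ so large that $g(p^nz+a)\in R\langle z\rangle$ for all
$a\in\Z_p$, and put
\begin{equation}\label{dist}
\int_{\Z_p}g\,\mu_{\Phi,\xi}=\frac1{G(\xi)\alpha^n}\sum_{c\bmod mp^n}
\xi(c)\,\Phi\bigl(D_{c/mp^n}\otimes g(p^nz-c/m)\bigr).
\end{equation}
Each term depends only on $c$ modulo $mp^n$, because $\Phi$ is fixed by $\sm1101$.
Applying $\Phi=\alpha^{-1}\Phi|U_p$ to the term of index $c$ gives the terms of
index $c+mp^nb$ in the sum for $n+1$. So \eqref{dist} does not depend on $n$. Its
norm is at most $\|\Phi\|\,\|\alpha^{-1}\|^n\max_a\|g(p^nz+a)\|$. Thus
$\mu_{\Phi,\xi}$ is an $R$-valued distribution, of order $v_p(\alpha)$ if
$R=\C_p$. Its formation commutes with $\Ev_f$.

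\begin{lemma}\label{birch}
$(1)$ If $\Phi|\iota=\pm\Phi$, then $\mu_{\Phi,\xi}$ has parity $\pm\xi(-1)$.

$(2)$ If $f\in X\cap Z$, $0\le j\le k-2$ and $\eta$ has conductor $p^n$, then
\[\int_{\Z_p^*}\eta(z)z^j\,\mu_{\Phi_f,\xi}=\cL(f,\xi,\eta,j).\]
\end{lemma}
\begin{proof}
For (1), use $\iota(D_\rho\otimes g)=D_{-\rho}\otimes g(-z)$ and replace $c$ by
$-c$ in \eqref{dist}.

For (2), take $g=\eta(z)z^j$, with $\eta=1$ on all of $\Z_p$ if $n=0$. Then
$g(p^nz-c/m)=\eta(-c/m)p^{nj}(z-c/mp^n)^j$ lies in $\cP$, so \eqref{dist} equals
\[\frac{\eta(-1)p^{nj}}{\eta(m)G(\xi)\alpha^n}\int_0^{i\infty}
\sum_{c\bmod mp^n}\xi\eta(c)\,f\Bigl(\tau+\frac c{mp^n}\Bigr)\,\tau^j\,d\tau.\]
As $\xi\eta$ is primitive, the sum is
$G(\xi\eta)\sum_\nu(\xi\eta)^{-1}(\nu)a_\nu q^\nu$. The integral is therefore
\[G(\xi\eta)\,\frac{j!\,L(f,(\xi\eta)^{-1},j+1)}{(-2\pi i)^{j+1}}.\]
Since $G(\xi\eta)=\xi(p)^n\eta(m)G(\xi)G(\eta)$, this proves the claim for $n\ge1$.
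For $n=0$ we must subtract the integral over $p\Z_p$. It is given by the terms with
$p\mid c$ in \eqref{dist} for $n=1$, and so equals $\xi(p)p^j/\alpha$ times the
integral over $\Z_p$.
\end{proof}

It follows that $\mu_f$ is the restriction of $\mu_{\Phi_f,1}$ to $\Z_p^*$. In
slope $<k-1$ this is the uniqueness in \eqref{interp}, and in slope $k-1$ it is the
definition of $\mu_f$. By part (1), $\mu_f^\pm$ is the restriction of
$\mu_{\Phi_f^\pm,1}$.

\subsection{The distribution of the family}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi^\pm$ be as in Theorem \ref{symbols}, and let $\mu_X^\pm$ be the
restriction of $\mu_{\Phi^\pm,1}$ to $\Z_p^*$. Then
$\Ev_f(\mu_X^\pm)=c^\pm(f)\mu_f^\pm$ for $f\in X\cap Z$. This is (1).

The sign $\kappa(-1)$ is constant on $X$, and $\xi_\pm(-1)=\mp\kappa(-1)$. The
character $\kappa:\Z_p^*\to A$ is locally analytic, so we may put
\[P^\pm=\int_{\Z_p^*}\kappa\,\mu_{\Phi^\mp,\xi_\pm}\in\cO(X),\qquad
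\mu_{X,\chi}=P^+\mu_X^++P^-\mu_X^-.\]
Let $f\in X\cap Z$. The distribution $\mu_{\Phi_f^\pm,\xi_\pm}$ has parity
$-\kappa(-1)$, so it kills the weight $\psi(z)z^{k-2}$ of $f$. Hence
\[P^\pm(f)=c^\mp(f)\int_{\Z_p^*}\psi(z)z^{k-2}\,\mu_{\Phi_f,\xi_\pm}
=c^\mp(f)\,\cL(f,\xi_\pm,\psi,k-2).\]
Comparing with \eqref{muchi}, we obtain (2) with $C(f)=c^+(f)c^-(f)/\omega_f$.
\end{proof}

\subsection{Periods and conventions}\label{periods}

The proof is complete. This subsection only compares our conventions with those of
\cite[\S5]{W}, where $\psi=1$.

\subsubsection*{The conjugate form}
Let $\epsilon(d)=\lambda(\langle d\rangle)$ be the tame character. The introduction
of \cite{W} uses the $L$-values of $f$, as we do. Its \S5 uses those of the
conjugate form $f\otimes\epsilon^{-1}$. To pass to that convention, replace
$\lambda(T_\ell)$, $\alpha$ and $\epsilon$ by $\epsilon(\ell)^{-1}\lambda(T_\ell)$,
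$\epsilon(p)^{-1}\alpha$ and $\epsilon^{-1}$. The new data still satisfy (C1) and
(C2), so the proof applies unchanged.

\subsubsection*{The Euler factor in the period}
For $\psi=1$, define $\mu'_{f,\chi}$ by \eqref{muchi} with the factors
$E=1-\xi_\pm(p)p^{k-2}/\alpha$ removed from the two periods. If $\chi(p)=1$, the two
factors are equal. They are then absorbed in $C(f)$, unless $\alpha=p^{k-2}$. That
case requires $k\le3$; our periods vanish there, and only part (1) of the theorem
has content at $f$. If $\chi(p)\ne1$, the factors cannot be omitted.

\begin{prop}
Suppose that $\psi_0=1$ and $\chi(p)\ne1$. On no affinoid neighbourhood of $x$ is
there a distribution $\mu'$ with $\Ev_f(\mu')\in\Qpb^*\,\mu'_{f,\chi}$ for all
$f\in Z$ with $\psi=1$.
\end{prop}
\begin{proof}
Suppose that $\mu'$ exists. After shrinking $X$, both $\mu'$ and $\mu=\mu_{X,\chi}$
are $A$-valued. Let $f_n$ be as in \S\ref{nbhd}. A non-zero $F\in A$ divides a
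non-zero polynomial in $w$, because $A/FA$ has finite dimension over $K$. As
$w(f_n)=(p-1)p^n$, this gives $v_p(F(f_n))=O(n)$. On the other hand,
$t_n=p^{k_n-2}/\alpha(f_n)$ has valuation at least $p^n-O(1)$.

For large $n$, the even and odd parts of $\mu_{f_n,\chi}$ and $\mu'_{f_n,\chi}$ are
non-zero, since the Euler products converge absolutely at $k_n-1$. So we can choose
an even function $g_+$ and an odd function $g_-$ with
$F_1=\mu(g_+)\mu'(g_-)\ne0$. Put $F_2=\mu(g_-)\mu'(g_+)$. Then
\[F_1(f_n)\bigl(1-\xi_-(p)t_n\bigr)=F_2(f_n)\bigl(1-\xi_+(p)t_n\bigr).\]
Hence $v_p((F_1-F_2)(f_n))\ge p^n-O(1)$, which forces $F_1=F_2$. Since
$\xi_+(p)\ne\xi_-(p)$, we get $F_1(f_n)=0$ for all large $n$, a
contradiction.\footnote{Taking the complex value in the period from the other
refinement does not help. Up to a common factor, $1-\xi_\pm(p)t_n$ is then replaced
by $(\xi_\pm(p)-\epsilon(p)/\alpha)(1-\xi_\pm(p)t_n)/(1-p\,\xi_\pm(p)t_n)$. The
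first factor is a non-zero element of $A$, and the same argument applies.}
\end{proof}

\begin{remark}
We never assumed that $x$ itself is non-critical, and $\Ev_x\Phi^\pm\ne0$ in all
cases. Suppose that $p$ is odd and that $x$ is a critical refinement of a newform of
level $N$, decent in the sense of \cite{Be}. By \cite[Theorem 1]{Be},
$\Ev_x\Phi^\pm$ then spans its eigenspace. So $\Ev_x(\mu_X^\pm)$ is Bella\"iche's
critical $p$-adic $L$-function, up to a non-zero scalar.
\end{remark}

\end{document}
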